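# The set of blow-up times and a $(T-t)^{-3/4}$ law for the damped $L^2$-critical Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the focusing $L^2$-critical NLS with linear damping $a>0$, we determine the set of blow-up times of data with any given $L^2$ norm $m>\|Q\|_{L^2}$, in every dimension. It is exactly $(0,\,a^{-1}\log(m/\|Q\|_{L^2})]$. Each such time is attained by a solution blowing up at the new rate $(T-t)^{-3/4}$. At the last possible time this rate is forced, under a mild a priori bound. We also remove the smallness condition on the mass from Darwich's log-log theorem.

## 1. Introduction

Consider
$$
iu_t+\Delta u+|u|^{4/d}u+iau=0,\qquad u(0)=u_0\in H^1(\mathbb R^d),\qquad a>0. \tag{1}
$$
Write $\|\cdot\|$ for the $L^2$ norm, $\Sigma=\{\varphi\in H^1:x\varphi\in L^2\}$, and $\varphi_\mu=\mu^{-d/2}\varphi(\cdot/\mu)$. Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $\Delta Q+Q^{1+4/d}=Q$. Solutions of (1) satisfy $\|u(t)\|=e^{-at}\|u_0\|$.

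### Previous results

For $d\le4$, Darwich [6] proved the following.

* Solutions with $\|u_0\|\le\|Q\|$ are global.
* There is a small $\delta_0>0$ such that, for all $a>0$ and $0<\delta<\delta_0$, some datum with $\|u_0\|=\|Q\|+\delta$ blows up at the log-log rate $\|\nabla u(t)\|\asymp(\log|\log(T-t)|/(T-t))^{1/2}$.

The concentration theorems of Ohta–Todorova [15] and Darwich imply that a finite blow-up time satisfies
$$
T\le T_*(\|u_0\|),\qquad T_*(m):=\frac1a\log\frac{m}{\|Q\|}. \tag{2}
$$
Hamouda and Majdoub [9, Theorem 1.4] give this bound in all dimensions, and also for time-dependent damping.

Correia [5] obtained blow-up for inhomogeneous damping when $d=1$. Dinh [7] states virial blow-up criteria for small $a$ in all dimensions, which determine neither the blow-up time nor the rate. The argument in [7] needs an $H^1$ bound uniform in $a$ that we could not verify, and we do not use it.

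To our knowledge, it was not known whether (2) is sharp. The only rate exhibited for (1) was the log-log rate, at slightly supercritical mass.

### New results

Set
$$
c_a=\left(\frac{128\,a\,\|Q\|^2}{3\,\|xQ\|^2}\right)^{1/4},\qquad \Lambda(t)=c_a(T-t)^{3/4}.
$$

**Theorem 1 (all blow-up times).** Let $d\ge1$ and $a,m,T\in(0,\infty)$. There is $u_0\in H^1$ with $\|u_0\|=m$ whose solution blows up exactly at time $T$ if and only if $T\le T_*(m)$.

In that case $u_0$ can be chosen radial and in $\Sigma$, and such that, as $t\uparrow T$,
$$
\|\nabla u(t)\|\sim\frac{\|\nabla Q\|}{c_a(T-t)^{3/4}}, \tag{3}
$$
and $u(t)-e^{i\gamma(t)}Q_{\Lambda(t)}\to u^*$ in $L^2$, for some phases $\gamma(t)$ and some $u^*\in C_c^\infty$.

The "only if" part is (2). The converse is new, including the endpoint $T=T_*(m)$, where $u^*=0$.

**Theorem 2 (rigidity at the last time).** Let $d\ge1$, and let $u$ be any $H^1$ solution of (1) that blows up at $T=T_*(\|u_0\|)$. Suppose that $\|\nabla u(t)\|\le C(T-t)^{-\nu}$ for some $\nu<3/2$. Then $u_0\in\Sigma$, and there are $x_*\in\mathbb R^d$ and phases $\gamma(t)$ such that
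$$
e^{-i\gamma(t)}\Lambda(t)^{d/2}u(t,x_*+\Lambda(t)\,\cdot)\to Q\quad\text{in }H^1 .
$$
In particular (3) holds.

Thus neither the log-log rate nor the pseudo-conformal rate $(T-t)^{-1}$ can occur at time $T_*$. We do not know whether the a priori bound can be dropped.

**Theorem 3 (log-log blow-up at every mass).** Let $d\le4$, $a>0$ and $m>\|Q\|$. There is an open subset of $H^1$, containing data of norm $m$, all of whose elements blow up at the log-log rate. Hence Darwich's theorem holds with $\delta_0=\infty$.

Theorem 3 uses the stability result of [6]. Theorems 1 and 2 use neither the log-log theory nor its spectral property.

### Method

The formal modulation theory of Fibich and Papanicolaou [8] leads to the equation $\lambda''=-\mathrm{const}\cdot(T-t)\lambda^{-3}$ for the width of a bubble whose mass becomes critical at time $T$. The function $\Lambda$ solves it.

We justify this equation using exact virial identities, the stability of the Gagliardo–Nirenberg inequality, and Banica's inequality [1]. The last of these controls the spatial tails with a sharp constant, which produces the factor $3/4<1$ that closes our bootstrap.

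Constructing solutions by compactness from the singular time goes back to Merle [12]; see also [11, 17]. Adding a regular part that vanishes at the singularity is an idea of Bourgain and Wang [2].

## 2. Preliminaries

Let $q=2+4/d$ and $F(v)=|v|^{4/d}v$, and put
$$
K(v)=\tfrac12\|\nabla v\|^2,\qquad P(v)=\tfrac1q\int|v|^q,\qquad V_0=\|xQ\|^2 .
$$
The Pohozaev identities give $P_0:=P(Q)=K(Q)=\frac d4\|Q\|^2$. Both $Q$ and $\nabla Q$ decay exponentially.

### 2.1. Reversing time

The substitution $v(\tau)=e^{-a\tau}\overline{u(T-\tau)}$ turns (1) into
$$
iv_\tau+\Delta v+gF(v)=0,\qquad g=e^{\kappa\tau},\qquad \kappa=4a/d. \tag{4}
$$
Here $\|v\|=e^{-aT}\|u_0\|$, and blow-up occurs as $\tau\downarrow0$. Write $h=g-1$ and $c=c_a$, so that
$$
\tfrac3{16}c^4=8\kappa P_0/V_0. \tag{5}
$$
The scaling $v\mapsto s^{d/2}v(s^2\tau,sx)$ preserves the $L^2$ norm and replaces $\kappa$ by $s^2\kappa$. It maps the width $c\tau^{3/4}$ to the corresponding width for $s^2\kappa$.

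We use the standard local theory [3], which applies unchanged to (4):

* The equation is locally well posed in $H^1$ and in $\Sigma$, with uniqueness in $L^\infty_{\rm loc}H^1$.
* Mass and momentum are conserved.
* An $H^1$ solution continues as long as its $L^q_{\tau,x}$ norm stays finite.

### 2.2. The Gagliardo–Nirenberg deficit

For $w\in H^1\setminus\{0\}$ put
$$
\alpha=\|w\|/\|Q\|,\qquad D(w)=K(w)-\alpha^{-4/d}P(w).
$$
The sharp Gagliardo–Nirenberg inequality [18] says that $D\ge0$. For real $\theta$, the quadratic polynomial $s\mapsto D(e^{is\theta}w)$ is therefore nonnegative. Its discriminant gives Banica's inequality
$$
\Big|\operatorname{Im}\int\bar w\,\nabla\theta\cdot\nabla w\Big|\le\sqrt{2D(w)}\,\|w\nabla\theta\|. \tag{6}
$$

**Lemma 4.** Let $\mu^2=\alpha^2P_0/K(w)$. Then
$$
w=\alpha e^{i\gamma}(Q+\epsilon)_\mu(\cdot-y_0),\qquad \|\epsilon\|_{H^1}^2\le C_d\,D(w)/K(w),
$$
for some $\gamma$ and $y_0$. If $w$ is even, one may take $y_0=0$.

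*Proof.* This is a standard consequence of the results of Weinstein and Kwong [18]. Normalize $\alpha=\mu=1$. Then $w$ is bounded in $H^1$, so only small $D(w)$ matters. In that case the variational characterization of $Q$ shows that $w$ is $H^1$-close to $Q$, up to phase and translation.

By the implicit function theorem, $w=e^{i\gamma}(Q+\epsilon)_{\tilde\mu}(\cdot-y_0)$ with $\tilde\mu$ near $1$ and $\epsilon$ small. Here $\epsilon$ is orthogonal, for the real $L^2$ product, to $iQ$, $\partial_jQ$ and $\frac d2Q+y\cdot\nabla Q$. The Hessian of $K-P+\frac12\|\cdot\|^2$ at its critical point $Q$ is $H^1$-coercive on the orthogonal complement of these functions and $Q$. Since $2\operatorname{Re}\int\epsilon Q=-\|\epsilon\|^2$, Taylor's formula gives $\|\epsilon\|_{H^1}^2\le CD(w)$.

The identity $\tilde\mu^2P_0=K(Q+\epsilon)$ gives $|\tilde\mu-1|\le C\sqrt{D(w)}$, so $\tilde\mu$ may be replaced by $1$. If $w$ is even, then $\|Q(\cdot-y_0)-Q(\cdot+y_0)\|\le C\sqrt{D(w)}$. Hence $|y_0|\le C\sqrt{D(w)}$, and $y_0$ may be replaced by $0$. ∎

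### 2.3. Exact modulation equations

Let $U$ be a nonzero $\Sigma$-valued solution of
$$
iU_\tau+\Delta U+gF(U)=f,
$$
where $f$ is continuous in $\Sigma$ and supported in a set $A$. Put
$$
V=\|xU\|^2,\qquad J=\operatorname{Im}\int\bar U\,x\cdot\nabla U,\qquad H=K(U)-gP(U).
$$
The mass, virial and energy identities read
$$
(\|U\|^2)'=r_0,\quad V'=4J+r_1,\quad J'=4H+r_2,\quad H'=-h'P(U)+r_3. \tag{7}
$$
Writing $\|\cdot\|_A$ for the $L^2(A)$ norm, we have
$$
\begin{aligned}
&|r_0|\le2\|U\|_A\|f\|, &&|r_2|\le\|\nabla U\|_A\|xf\|+\|xU\|_A\|\nabla f\|,\\
&|r_1|\le2\|xU\|_A\|xf\|,\quad &&|r_3|\le\|\nabla U\|_A\|\nabla f\|+g\|F(U)\|_A\|f\|.
\end{aligned} \tag{8}
$$
We only use $U=v-z$, where $v$ solves (4) and $z$ is smooth and supported in a compact set on which $v$ is bounded. In that case (7) follows from the usual identities for $v$ by differentiating the cross terms.

Define $\lambda,\ell,w,E$ by
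$$
\lambda=\sqrt{V/V_0},\qquad \ell=\frac{2J}{V_0\lambda},\qquad U=e^{i\ell|x|^2/(4\lambda)}w_\lambda,\qquad E=K(w)-gP(w).
$$
Then $\|yw\|^2=V_0$ and $\operatorname{Im}\int\bar w\,y\cdot\nabla w=0$. With $y=x/\lambda$,
$$
|\nabla U(x)|=\lambda^{-d/2}\big|\lambda^{-1}\nabla w+\tfrac{i\ell}2yw\big|. \tag{9}
$$
Hence $H=E/\lambda^2+V_0\ell^2/8$, that is, $V_0E=VH-J^2/2$. Differentiating and using (7), we get
$$
\lambda'=\ell+\frac{r_1}{2V_0\lambda},\qquad 
\ell'=\frac{8E}{V_0\lambda^3}+\frac{2r_2}{V_0\lambda}-\frac{\ell r_1}{2V_0\lambda^2}, \tag{10}
$$
$$
E'=-h'P(w)+\frac{Hr_1+Vr_3-Jr_2}{V_0}. \tag{11}
$$

Now let $\psi$ be $1$-Lipschitz with $0\le\psi\le|y|$. The local mass identity for $\theta=\psi^2$ is
$$
\frac d{d\tau}\int\theta|w|^2=\frac2{\lambda^2}\operatorname{Im}\int\bar w\,\nabla\theta\cdot\nabla w+\frac{\ell-\lambda'}\lambda\int y\cdot\nabla\theta\,|w|^2+2\operatorname{Im}\int\theta(x/\lambda)\bar Uf .
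$$
Since $|\nabla\theta|\le2\psi$, inequality (6) gives
$$
\Big|\frac d{d\tau}\|\psi w\|\Big|\le\frac{2\sqrt{2D(w)}}{\lambda^2}+\frac{\sqrt{V_0}\,|\lambda'-\ell|+\|xf\|}{\lambda}. \tag{12}
$$

### 2.4. Two elementary lemmas

**Lemma 5.** Let $k>0$. Let $L>0$ have a locally Lipschitz derivative on $(0,\tau_0]$. Suppose that $L(0+)=0$ and
$$
L''=-\big(\tfrac3{16}k^4+o(1)\big)\tau L^{-3}\quad\text{a.e., as }\tau\to0 .
$$
Then $L\sim k\tau^{3/4}$.

*Proof.* Let $0<k_-<k<k_+$. Choose $\tau_1$ so that the coefficient lies between $\frac3{16}k_-^4$ and $\frac3{16}k_+^4$ on $(0,\tau_1]$. For large $b$, the two functions $\pm(L-k_\pm\tau^{3/4})-b\tau$ vanish at $0$ and are negative at $\tau_1$. By the equation, each is convex on any interval where it is positive. So both are nonpositive on $(0,\tau_1]$. Divide by $\tau^{3/4}$, let $\tau\to0$, and then let $k_\pm\to k$. ∎

**Lemma 6.** Let $W$ be an $H^1$ solution of the undamped equation on $[\tau_0,\infty)$, $\tau_0\ge0$, with finite $L^q_{\tau,x}$ norm. Let $\Theta>0$, $\kappa_n\downarrow0$ and $I_n=[\tau_0,\Theta/\kappa_n]$. Suppose that $\varphi_n\in H^1$ and
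$$
\big\|e^{i(\tau-\tau_0)\Delta}(\varphi_n-W(\tau_0))\big\|_{L^q(I_n\times\mathbb R^d)}\to0 .
$$
Then, for large $n$, the solution $v_n$ of (4) with $\kappa=\kappa_n$ and $v_n(\tau_0)=\varphi_n$ exists on $I_n$.

*Proof.* On $I_n$ we have $g\le e^\Theta$. By dominated convergence, $(g-1)F(W)\to0$ in $L^{q'}(I_n\times\mathbb R^d)$.

Split $[\tau_0,\infty)$ into finitely many intervals $[\tau_j,\tau_{j+1})$ on which the $L^q$ norm of $W$ is small in terms of $d$ and $\Theta$. Let $Y(\tau)=\|v_n-W\|_{L^q([\tau_0,\tau]\times\mathbb R^d)}$. For $\tau\in I_n$ in the $j$-th interval, Strichartz estimates give
$$
Y(\tau)\le o(1)+CY(\tau_j)+\tfrac12Y(\tau)+CY(\tau)^{1+4/d}.
$$
By continuity and induction on $j$, $Y=o(1)$ as long as $v_n$ exists in $I_n$. The continuation criterion finishes the proof. ∎

## 3. Construction near the singular time

Fix $M\ge\|Q\|$. Let $\phi$ be the nonnegative multiple of
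$$
\exp\Big(-\frac1{(|x|-1)(2-|x|)}\Big)\mathbf 1_{1<|x|<2}
$$
with $\|\phi\|^2=M^2-\|Q\|^2$. Both $\phi$ and $F(\phi)$ are smooth. For $N\ge1$ put
$$
z(\tau)=\phi_N+i\tau\big(\Delta\phi_N+F(\phi_N)\big),\qquad A=\{N\le|x|\le2N\}.
$$
Then $z$ is supported in $A$. If $M=\|Q\|$, then $z=0$ and all forcing terms below vanish.

**Proposition 7.** Let $\eta>0$. If $\kappa$ is small enough and $N\ge N_0(\kappa)$, then (4) has a radial solution $v\in C((0,2];\Sigma)$ with $\|v\|=M$, such that $U=v-z$ satisfies
$$
\inf_\gamma\big\|e^{-i\gamma}U(\tau)_{1/(c\tau^{3/4})}-Q\big\|_{H^1}\to0\quad\text{as }\tau\to0, \tag{13}
$$
$$
\inf_\gamma\big\|e^{-i\gamma}U(1)-e^{i|x|^2/4}Q\big\|\le\eta. \tag{14}
$$

**Conventions.** We choose a large constant $B$, then $\kappa$ small, then $N$ large, and finally a small starting time $\sigma$.

* $C$ and the constants in $O(\cdot)$ depend only on $d$ and $M$.
* $o(1)$ tends to $0$ as $\kappa\to0$, with $B$ fixed.
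* $\delta$ denotes any quantity tending to $0$ as $N\to\infty$, with $B$ and $\kappa$ fixed. It can thus be taken smaller than any given power of $\kappa$.

All of these are uniform in $\sigma$, in $\tau\le2$, and in the parameter $\zeta$ below. Note that $c=o(1)$ and $\kappa\tau\le h\le(1+o(1))\kappa\tau$.

For $\zeta\in[0,1]$, let $v=U+z$ be the radial solution of (4) determined, in the notation of §2.3, by
$$
w(\sigma)=Q,\qquad\lambda(\sigma)=c\sigma^{3/4},\qquad\ell(\sigma)=\zeta\sigma^{-1/4}.
$$
The forcing term for $U$ is supported in $A$ and equals
$$
f=-\big[iz_\tau+\Delta z+gF(z)\big]-g\big[F(U+z)-F(U)-F(z)\big]. \tag{15}
$$
Define
$$
L(\tau)=\lambda(\sigma)+\int_\sigma^\tau\ell,\qquad L_-=\max(\tau,\ 0.99\,c\tau^{3/4}),\qquad L_+=\tau+1.01\,c\tau^{3/4}.
$$
For small $\sigma$ we have $L_-(\sigma)<L(\sigma)<L_+(\sigma)$.

### 3.1. A priori estimates

**Lemma 8.** As long as $\tau\le2$ and $L_-\le L\le L_+$, the solution exists and satisfies
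$$
\|xU\|\le C\tau^{3/4},\qquad \|\nabla U\|\le Cc^{-1}\tau^{-3/4},\qquad |L'|\le3\tau^{-1/4},
$$
$$
L''=-\tfrac3{16}c^4\,\tau L^{-3}\big(1+O(B^2h)\big), \tag{16}
$$
$$
\inf_\gamma\big\|e^{-i\gamma}U_{1/L}-e^{iLL'|y|^2/4}Q\big\|_{H^1}\le CB^2\sqrt h. \tag{17}
$$

*Proof.* We assume on an interval $[\sigma,\tau_1]$ that
$$
D(w)\le B^2h^2,\quad |\lambda/L-1|\le\kappa,\quad|\ell|\le4\tau^{-1/4},\quad\|xU\|_A\le\tau,\quad\|\nabla U\|_A\le1. \tag{18}
$$
These bounds hold strictly at $\tau=\sigma$, and we shall improve each of them strictly. Together with $L_-\le L\le L_+$ they imply
$$
\tfrac12\max(\tau,c\tau^{3/4})\le\lambda\le C\tau^{3/4}.
$$

**Step 1: the forcing.** With $\tilde\phi=i(\Delta\phi+F(\phi))$, the first bracket in (15) is
$$
N^{-2}\big(\tau N^{-2}\Delta\tilde\phi+gF(\phi+\tau N^{-2}\tilde\phi)-F(\phi)\big)_N .
$$
Its $L^2$ norm is at most $C\tau N^{-2}$, and that of its gradient is at most $CN^{-3}$.

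Since $U$ is radial, (18) and the one-dimensional Sobolev inequality give $|U|\le C$ on $A$. The derivative of $F$ is locally Hölder continuous with exponent $\beta=\min(1,4/d)$. So the second bracket is bounded pointwise by $C|z|^\beta|U|$, and its gradient by $C|z|^\beta|\nabla U|+C|\nabla z|$.

It follows that $\|f\|\le\|xf\|\le\delta\tau$ and $\|\nabla f\|\le\delta$. By (8),
$$
|r_0|+|r_1|\le\delta\tau^2,\qquad|r_2|\le\delta\tau,\qquad|r_3|\le\delta. \tag{19}
$$
With $\alpha=\|w\|/\|Q\|$, equations (7) and (10) now give
$$
|\alpha-1|\le\delta\tau^3,\qquad|\lambda'-\ell|\le\delta\tau,\qquad|\lambda/L-1|\le\delta\tau. \tag{20}
$$
This improves the second bound in (18).

**Step 2: the tail.** The uncertainty principle $\|w\|^2\le\frac2d\|yw\|\|\nabla w\|$ gives $K(w)\ge1/C$. By Lemma 4,
$$
e^{-i\gamma}w=\alpha(Q+\epsilon)_\mu=:\alpha Q_\mu+\rho,\qquad\mu\le C,\qquad\|\epsilon\|_{H^1}\le CBh .
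$$
Using $L\ge0.99\,c\tau^{3/4}$ and (18), we find
$$
Z:=\int_\sigma^\tau\frac{2\sqrt{2D(w)}}{\lambda^2}\le(1+o(1))\frac{4\sqrt2\,B\kappa\sqrt\tau}{(0.99\,c)^2}.
$$
By (5), this yields the key numerical inequality
$$
\frac{P_0}{V_0}Z^2\le\frac34\cdot\frac{1+o(1)}{0.99^4}\,B^2h\le0.79\,B^2h. \tag{21}
$$

Fix $\tau$, and put $R=h(\tau)^{-1/4}$ and $\psi=(|y|-R)_+$. Integrating (12) from $\sigma$ to $\tau$ gives $\|\psi w(\tau)\|\le\|\psi Q\|+Z+\delta\tau$. Therefore
$$
\|y\rho\|\le R\|\rho\|+\|\psi w\|+\alpha\|\psi Q_\mu\|\le Z+CBh^{3/4}+Ce^{-R/C}+\delta\tau\le Z+o(1)\sqrt h .
$$
Since $\|yw\|=\sqrt{V_0}$, we have $|1-\alpha\mu|\sqrt{V_0}\le\|y\rho\|$, so $\mu=1+o(1)$. As $\|y\rho\|=\alpha\mu\|y\epsilon\|$, inequality (21) gives
$$
\frac{P_0}{V_0}\|y\epsilon\|^2\le0.8\,B^2h. \tag{22}
$$

**Step 3: the deficit.** From $V_0=\alpha^2\mu^2\|y(Q+\epsilon)\|^2$ and the definition of $\mu$,
$$
K(w)=\frac{\alpha^2P_0}{\mu^2}=\alpha^4\frac{P_0}{V_0}\|y(Q+\epsilon)\|^2=P_0+\frac{P_0}{V_0}\|y\epsilon\|^2+O(Bh).
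$$
Here the cross term was bounded by $C\||y|^2Q\|\,\|\epsilon\|$. Also $P(w)=\alpha^{4/d}(K(w)-D(w))$. Hence
$$
-CBh\le P(w)-P_0\le(0.8B^2+CB)h,\qquad|\mu-1|\le CB^2h. \tag{23}
$$

By (20), $E=D(w)-hP(w)+O(\delta\tau^3)$. In particular $|E|\le Ch$, and so
$$
|H|\le C\tau^{-1/2},\qquad V\le C\tau^{3/2},\qquad |J|\le C\tau^{1/2}.
$$
Thus (11) and (19) give $E'=-h'P(w)+O(\delta\tau^{3/2})$. Since $E(\sigma)=-h(\sigma)P_0$,
$$
E=-hP_0-\int_\sigma^\tau h'\,(P(w)-P_0)+O(\delta\tau^{5/2}). \tag{24}
$$
Comparing the two expressions for $E$, we obtain
$$
D(w)=h\,(P(w)-P_0)-\int_\sigma^\tau h'\,(P(w)-P_0)+O(\delta\tau^{5/2}).
$$
Use the upper bound of (23) in the first term and the lower bound in the integral. This gives
$$
D(w)\le(0.8B^2+CB)h^2\le0.9B^2h^2
$$
once $B$ is fixed large enough. The first bound in (18) is improved.

**Step 4: the remaining bounds.** By (23) and (24), $E=-hP_0(1+O(B^2h))$. The two error terms in the equation (10) for $\ell'=L''$ are $O(\delta)$. Since $\tau L^{-3}\ge\tau^{-5/4}/C$, equation (16) follows from (5) and (20). In particular,
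$$
-\tfrac c4\tau^{-5/4}\le\ell'<0. \tag{25}
$$
If $\tau\le2\sigma$, this gives $|\ell|\le(1+c)\sigma^{-1/4}$. If $\tau\ge2\sigma$, the mean value theorem gives a point of $[\tau/2,\tau]$ where $|\ell|\le2L_+(\tau)/\tau$, and we integrate (25) from that point. In both cases $|\ell(\tau)|\le3\tau^{-1/4}$.

Next, (9), (22) and the exponential decay of $Q$ give
$$
\|xU\|_A\le\lambda\|y\rho\|+\delta\tau\le CB\sqrt\kappa\,\tau^{5/4}+\delta\tau\le\tau/2,
$$
$$
\|\nabla U\|_A\le\lambda^{-1}\|\nabla\rho\|+|\ell|\,\|y\rho\|+\delta\le CB\sqrt\kappa+\delta\le1/2 .
$$
All bounds in (18) are now improved.

The stated bound on $\|\nabla U\|$ follows from (9), and it prevents blow-up. Finally, $\|e^{-i\gamma}w-Q\|_\Sigma\le CB^2\sqrt h$, and $U_{1/\lambda}=e^{i\lambda\ell|y|^2/4}w$ with $|\lambda\ell|\le C$. Together with (20), this proves (17). ∎

### 3.2. Shooting

We claim that some $\zeta\in[0,1]$ gives $L_-\le L\le L_+$ on all of $[\sigma,2]$. Suppose not. Then for every $\zeta$ there is a first time, less than $2$, at which $L$ meets a barrier.

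If $L=L_+$ at that time, then (16) gives
$$
L''\ge-\tfrac3{16}\,\frac{1+o(1)}{1.01^{3}}\,c\tau^{-5/4}>L_+''.
$$
A tangency would force $L>L_+$ just before that time. Hence $L'>L_+'$.

If $L=L_-$, let $G$ be one of the functions $\tau$ and $0.99\,c\tau^{3/4}$ that equals $L$ there. In either case (16) gives $L''<G''$, and the same argument gives $L'<G'$.

So every first contact is a transversal crossing. By continuous dependence, the two sets of $\zeta$ for which $L$ leaves through the upper and the lower barrier are disjoint and relatively open. Both are nonempty:

* For $\zeta=0$, $L$ is nonincreasing by (25), so it leaves through the lower barrier.
* For $\zeta=1$, (25) gives $L'\ge(1-c)\sigma^{-1/4}$, which exceeds the slopes of both barriers. If $L$ had not left by time $2\sigma$, we would have $L(2\sigma)\ge\sigma^{3/4}>L_+(2\sigma)$. So it leaves through the upper barrier.

This contradicts the connectedness of $[0,1]$ and proves the claim.

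### 3.3. Proof of Proposition 7

Choose such a $\zeta$ for each $\sigma$, and let $\sigma\to0$. By Lemma 8, on compact subsets of $(0,2]$ the solutions are bounded in $\Sigma$, their time derivatives are bounded in $H^{-1}$, and the functions $L$ are bounded in $C^2$.

The embedding $\Sigma\subset L^2\cap L^q$ is compact. So along a subsequence the solutions converge in $C_{\rm loc}((0,2];L^2\cap L^q)$, and the functions $L$ converge in $C^1_{\rm loc}$. The limit $v$ is a radial solution of (4) in $L^\infty_{\rm loc}\Sigma$. By uniqueness it lies in $C((0,2];\Sigma)$.

The limit $L$ satisfies $L_-\le L\le L_+$ and $|L'|\le3\tau^{-1/4}$, and it satisfies (16) almost everywhere. Estimate (17) passes to the limit by weak lower semicontinuity.

As $\tau\to0$, we have $LL'\to0$, and Lemma 5 gives $L\sim c\tau^{3/4}$. So (17) implies (13). In particular $U(\tau)\rightharpoonup0$ in $L^2$ and $\|U(\tau)\|\to\|Q\|$. Hence $\|v\|^2=\|Q\|^2+\|\phi\|^2=M^2$.

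Finally, $L$ is concave and $L=\tau+o(1)$ uniformly on $(0,2]$. Hence $L(1)=1+o(1)$ and $L'(1)=1+o(1)$. So (17) gives (14) for small $\kappa$. ∎

## 4. Proof of Theorem 1

**Necessity.** We recall the argument, which follows [15], because we need it again in §5. Let $v$ solve (4) on $(0,T]$ and blow up at $0$. By (7),
$$
|H(\tau)|\le C+C\int_\tau^TK(v).
$$
Choose $\tau_n\to0$ with $K(v(\tau_n))=\max_{[\tau_n,T]}K(v)\to\infty$. For every $\varepsilon>0$ we have $\int_{\tau_n}^TK(v)\le\varepsilon K(v(\tau_n))+C_\varepsilon$. Therefore
$$
H(\tau_n)=o\big(K(v(\tau_n))\big). \tag{26}
$$
On the other hand, $H\ge\big(1-g\,(\|v\|/\|Q\|)^{4/d}\big)K(v)$ and $g(\tau_n)\to1$. Hence $\|v\|\ge\|Q\|$, which is (2).

**Sufficiency.** Put $M=e^{-aT}m\ge\|Q\|$ and $\Theta=4aT/d$. The pseudo-conformal solution
$$
S(\tau,x)=e^{i|x|^2/(4\tau)-i/\tau}\,\tau^{-d/2}Q(x/\tau)
$$
of the undamped equation lies in $L^q([1,\infty)\times\mathbb R^d)$.

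Apply Proposition 7 with $\eta_n\to0$ and $\kappa_n\to0$, obtaining $v_n=U_n+z_n$. After multiplying by constant phases, $U_n(1)\to S(1)$ in $L^2$. By the Gagliardo–Nirenberg inequality,
$$
\big\|e^{i(\tau-1)\Delta}z_n(1)\big\|_{L^q([1,\Theta/\kappa_n]\times\mathbb R^d)}^q\le C\Theta\kappa_n^{-1}N_n^{-2}.
$$
We take $N_n$ so large that this tends to $0$. By the Strichartz estimate, Lemma 6 applies with $W=S$. So $v_n$ exists on $(0,\Theta/\kappa_n]$ for large $n$.

Fix such an $n$, define $s$ by $s^2\kappa_n=4a/d$, and put $v(\tau,x)=s^{d/2}v_n(s^2\tau,sx)$. This solves (4) with $\kappa=4a/d$ on $(0,T]$. Hence
$$
u(t)=e^{a(T-t)}\,\overline{v(T-t)}
$$
solves (1) on $[0,T)$, and $\|u(0)\|=e^{aT}M=m$. The rate (3) and the $L^2$ decomposition follow from (13), with $u^*$ a rescaling of $\phi$ times a constant phase. ∎

## 5. Proof of Theorem 2

Now $v$ solves (4) on $(0,T]$ with $\|v\|=\|Q\|$ and $K(v)\le C\tau^{-2\nu}$. We may assume $1<\nu<3/2$. In this section constants may depend on $v$, and $o(1)$ refers to $\tau\to0$.

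**Step 1: the variance tends to zero.** This step adapts an argument of Hmidi and Keraani [10]. By (7), $|H|\le C\tau^{1-2\nu}$. Hence $D(v)=H+hP(v)\le C\tau^{1-2\nu}$, and $\sqrt{D(v)}$ is integrable on $(0,T]$.

Along the sequence in (26) we have $D(v)/K(v)\to0$. By Lemma 4 there are points $x_n$ such that, for every $R>0$,
$$
\|\min(|x-x_n|,R)\,v(\tau_n)\|\to0 .
$$
For bounded $1$-Lipschitz $\psi\ge0$, inequality (6) gives $\big|\frac d{d\tau}\|\psi v\|\big|\le2\sqrt{2D(v)}$. Therefore
$$
\limsup_n\|\min(|x-x_n|,R)\,v(\tau)\|\le\int_0^\tau2\sqrt{2D(v)} .
$$
If $(x_n)$ were unbounded, the left side would equal $R\|Q\|$, which is impossible for large $R$. So a subsequence converges to some $x_*$, which we translate to $0$. Letting $R\to\infty$ shows that $v(\tau)\in\Sigma$ for all $\tau\in(0,T]$ and that $\|xv(\tau)\|\to0$.

**Step 2: the exponent $3/4$.** Apply §2.3 with $U=v$ and $f=0$. Then
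$$
\lambda(0+)=0,\qquad\lambda''=\frac{8E}{V_0\lambda^3},\qquad E'=-h'P(w)\le0 .
$$
Suppose that $E(\tau_1)>0$ for some $\tau_1$. Then $E\ge E(\tau_1)$ and $\lambda$ is convex on $(0,\tau_1]$. So $\lambda'\ge0$ and $\lambda\le C\tau$ there. But then $\lambda''\ge\tau^{-3}/C$, which forces $\lambda'\to-\infty$ as $\tau\to0$. This contradiction shows that $E\le0$.

Put $p=-E/h\ge0$. Then
$$
D(w)=h\,(P(w)-p),\qquad p'=h'D(w)/h^2\ge0. \tag{27}
$$
So $p$ has a limit $p_0\ge0$ as $\tau\to0$, and
$$
\omega(\tau):=\int_\tau^{2\tau}D(w(t))\,t^{-2}\,dt\to0 .
$$
Choose $\tau^*\in[\tau,2\tau]$ with $D(w(\tau^*))/\tau^*\le\omega(\tau)/\log2$. By (27), $K(w(\tau^*))\to p_0$. The uncertainty principle gives $K(w)\ge1/C$, so $p_0>0$.

Since $\lambda''=-8hp/(V_0\lambda^3)$, Lemma 5 and the concavity of $\lambda$ give
$$
\lambda\sim c\,(p_0/P_0)^{1/4}\tau^{3/4},\qquad|\lambda'|\le C\tau^{-1/4},\qquad-\lambda\lambda''\asymp\tau^{-1/2}. \tag{28}
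$$

**Step 3: convergence of the profile.** By (27), $D(w)\le hP(w)\le hK(w)$. Lemma 4 gives
$$
w=e^{i\gamma}(Q+\epsilon)_\mu(\cdot-y_0),\qquad\|\epsilon\|_{H^1}^2\le Ch,\qquad\mu^2=P_0/K(w)\le C .
$$
Since $\|yw\|$ is bounded, so is $y_0$. By Cauchy–Schwarz, $\int y|w|^2=y_0\|Q\|^2+o(1)$. Conservation of momentum shows that $\int x|v|^2$ is affine in $\tau$, and it tends to $0$ by Step 1. Thus $\int y|w|^2=O(\tau/\lambda)\to0$, and so $y_0\to0$.

Take $\psi=\min(|y|,1)$. By (12), (28) and Cauchy–Schwarz, the oscillation of $\|\psi w\|$ on $[\tau,2\tau]$ is at most $C\sqrt{\omega(\tau)}$. Moreover $\|\psi w\|=\Phi(\mu)+o(1)$, where
$$
\Phi(\mu)=\|\min(\mu|y|,1)\,Q\|
$$
is continuous and strictly increasing on $[0,\infty)$. Since $\mu(\tau^*)\to\mu_0:=\sqrt{P_0/p_0}$, it follows that $\mu(\tau)\to\mu_0$.

Hence $K(w)\to p_0$ and $P(w)\to p_0$. Now (27) and Lemma 4 give the better bound
$$
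D(w)=o(\tau),\qquad\|\epsilon\|_{H^1}=o(\sqrt\tau). \tag{29}
$$

**Step 4: no variance is lost at infinity.** Let $b=(1-\mu_0^2)V_0$. We show that $b=0$.

Fix a small $\tau$, put $R_0=\tau^{5/8}$, and let $t$ range over $[\tau,3\tau]$. Then $R:=R_0/\lambda(t)\asymp\tau^{-1/8}$. By (29), uniformly in $t$,
$$
\|w\|_{H^1(|y|>R)}+\|w\|_{L^q(|y|>R)}=o(\sqrt\tau),
$$
and the integrals of $|y|^2|w|^2$ over $|y|<R$ and over $|y|<2R$ both tend to $\mu_0^2V_0$. Hence
$$
\int_{R<|y|<2R}|y|^2|w|^2\to0,\qquad\int_{|y|>2R}|y|^2|w|^2\to b .
$$

Let $\chi$ be a smooth cutoff equal to $1$ on $|x|\le1$ and to $0$ on $|x|\ge2$. Put $\theta=|x|^2(1-\chi(x/R_0))$ and $X(t)=\int\theta|v(t)|^2$. The virial identity is
$$
X''=4\operatorname{Re}\int\nabla^2\theta(\nabla v,\nabla\bar v)-\int\Delta^2\theta\,|v|^2-\frac{4g}{d+2}\int\Delta\theta\,|v|^q .
$$
The last two terms are $o(\tau^{-1/2})$. By (9) and (28), so is the contribution of $R_0<|x|<2R_0$ to the first term. The region $|x|>2R_0$ contributes
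$$
8\int_{|x|>2R_0}|\nabla v|^2=2b\lambda'^2+o(\tau^{-1/2}).
$$
Thus $G=X-b\lambda^2$ satisfies, uniformly on $[\tau,3\tau]$,
$$
G=o(\tau^{3/2}),\qquad G''=-2b\lambda\lambda''+o(\tau^{-1/2}).
$$
There is $\xi\in[\tau,3\tau]$ with
$$
\tau^2G''(\xi)=G(\tau)-2G(2\tau)+G(3\tau)=o(\tau^{3/2}).
$$
By (28), this forces $b=0$.

So $\mu_0=1$ and $p_0=P_0$. Therefore $\lambda\sim c\tau^{3/4}$ and $e^{-i\gamma}w\to Q$ in $H^1$. Since $\lambda\lambda'\to0$ and $\|yw\|$ is bounded,
$$
e^{-i\gamma}v_{1/\lambda}=e^{-i\gamma}e^{i\lambda\lambda'|y|^2/4}w\to Q\quad\text{in }H^1 .
$$
Returning to $u$ proves the theorem. ∎

## 6. Proof of Theorem 3

We use two published results. Both concern $d\le4$ and $H^1$ data with norm in $(\|Q\|,\|Q\|+\alpha^*)$, where $\alpha^*>0$ is small.

* **(A)** (Merle–Raphaël [13], Raphaël [16], with the spectral property of [14].) For $a=0$, solutions of negative energy blow up in the log-log regime. Every finite-time blow-up solution is either in that regime or satisfies $\|\nabla u(t)\|\gtrsim(T-t)^{-1}$.
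* **(B)** (Darwich [6, Theorem 3.1, and Corollary 3.1 with its proof].) Suppose that the undamped solution with datum $\varphi$ blows up in the log-log regime. Then there are $a_0,\beta_0>0$ such that, for $0<a\le a_0$, every solution of (1) with $\|u_0-\varphi\|_{H^1}\le\beta_0$ blows up in the log-log regime.

Choose $\varepsilon>0$ with $(1+\varepsilon)\|Q\|<\min(m,\|Q\|+\alpha^*)$. Let $Y$ be the undamped solution with $Y(0)=(1+\varepsilon)Q$. Its energy is negative, so by (A) it blows up at a time $T_Y$ at the log-log rate. Its variance stays bounded up to $T_Y$.

Choose $b>0$ so large that $Y$ exists on $[-1/b,0]$. As in [4], consider the pseudo-conformal transform
$$
W(t,x)=(1-bt)^{-d/2}e^{-\frac{ib|x|^2}{4(1-bt)}}\,Y\Big(\frac t{1-bt},\frac x{1-bt}\Big).
$$
It solves the undamped equation for $-\infty<t<T_Y/(1+bT_Y)$. Near the right endpoint the change of variables is smooth and nondegenerate, and
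$$
\|\nabla W(t)\|=(1-bt)^{-1}\big\|\nabla Y\big(t/(1-bt)\big)\big\|+O(1).
$$
So $W$ blows up at the log-log rate, and by (A) it is in the log-log regime. Moreover,
$$
\|W\|_{L^q((-\infty,0]\times\mathbb R^d)}=\|Y\|_{L^q((-1/b,0]\times\mathbb R^d)}<\infty .
$$

Let $u$ solve (1) with a small damping coefficient $a'$ and $u(0)=W(0)$. By (B), all data near $u(0)$ blow up at the log-log rate.

Put $T_0=\frac1{a'}\log(m/\|W(0)\|)$. The function $e^{-a'\tau}\overline{u(-\tau)}$ solves (4) with $\kappa=4a'/d$, and $\kappa T_0$ does not depend on $a'$. Lemma 6, with reference solution $\overline{W(-\tau)}$, shows that $u$ exists on $[-T_0,0]$ when $a'$ is small enough.

Then $\|u(-T_0)\|=m$. By continuous dependence, all data in an $H^1$ neighbourhood of $u(-T_0)$ blow up at the log-log rate. The $L^2$-preserving scaling changes $a'$ into $a$, which completes the proof. ∎
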